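# Reaching the Relativistic Limit of a Condensate Field Simulator in 2 + 1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Coherently coupled atomic condensates can emulate massive relativistic fields, and a planar sine-Gordon simulator was recently demonstrated [1, 2]. However, its dispersion is relativistic only at long wavelengths, and departs by about 20% at the inverse healing length. Here, we show analytically that shaping the confinement perpendicular to the plane removes this error, and we find the limit of this approach. Within Bogoliubov theory, no static transverse trap gives a relativistic dispersion above $\hbar\omega=mc^2$, where $m$ is the atom mass and $c$ the simulated speed of light. At all lower energies, a dense core with an exponential halo gives one to any prescribed accuracy. This trap also gives spin and density waves a common light cone, without tuning the scattering lengths. For a thin core, it turns the leading nonlinear correction to sine-Gordon dynamics into a known shift of time. A much simpler design, with 1.8% of the atoms in a second layer, lowers the largest dispersion error below $mc^2$ from 12% to less than 0.4%.**

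An analog simulator is relativistic only below a cutoff set by its constituents. In a condensate, the kinetic energy of the atoms bends the dispersion upwards, which alters processes such as simulated cosmological particle production [3]. This curvature is present in the theory of coherently coupled mixtures [4, 5], in the two-dimensional experiment of Zhang *et al.* [1], and in their later imaging of vacuum fluctuations [2]. Dipolar interactions can reshape the dispersion [6], and in elongated clouds the transverse motion bends it downwards [7, 8]. The latter observation is our starting point. Here, we treat the transverse density profile as a design variable and find the widest relativistic band that it allows.

We consider the mixture of Ref. [1], uniform in the plane and confined by a state-independent potential $V(z)$. It is prepared at the population imbalance $Z_0$ that decouples spin and density waves [5]. We write $\alpha=1-Z_0^2$, $\Omega'=\Omega/\sqrt\alpha$, where $\Omega$ is the Rabi frequency, and $\epsilon_k=\hbar^2k^2/(2m)$. The spin frequencies depend on $k$ and $\Omega$ only through $\epsilon=\epsilon_k+\hbar\Omega'$ (Methods). A single layer with spin chemical potential $\mu_{\rm s}$ has

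$$(\hbar\omega)^2=\epsilon\,(\epsilon+2\mu_{\rm s}'),\qquad \mu_{\rm s}'=\alpha\mu_{\rm s},\tag{1}$$

while the relativistic target is

$$(\hbar\omega_{\rm r})^2=2mc^2\epsilon=(m^*c^2)^2+(\hbar ck)^2,\tag{2}$$

with field mass $m^*=m\sqrt{2\hbar\Omega'/(mc^2)}$. For $mc^2=\mu_{\rm s}'$ and $\Omega\to0$, the two frequencies differ by 11.8% at $\hbar\omega_{\rm r}=mc^2$. They differ by 22.5% at $\hbar\omega_{\rm r}=\sqrt2\,mc^2$, which corresponds to the inverse healing length.

We first establish what no trap can do. For every $V(z)$, the group velocity of a Bogoliubov mode is at least $\hbar k/m$. The relativistic group velocity, $c^2k/\omega_{\rm r}$, falls below this value once $\hbar\omega_{\rm r}>mc^2$. Consequently, if $|\omega/\omega_{\rm r}-1|\le\eta$ for $mc^2\le\hbar\omega_{\rm r}\le Xmc^2$, then

$$\eta\ \ge\ \frac{(X-1)^2}{2(X+1)}\tag{3}$$

for any choice of $c$ and $m^*\le m$ (Methods). An exactly relativistic band must therefore end at or below $mc^2$.

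Our main result is that this limit can be reached. Take a smooth, even, three-dimensional density $n(z)$ with a core of half-width $a$ and a halo of decay length $\ell$:

$$\begin{aligned}
n&\ge Kn_{\rm h} && \text{for } 0\le z\le a/2,\\
\partial_zn&\le-2n/\ell && \text{for } a/2\le z\le a,\\
n&=n_{\rm h}e^{-2(z-a)/\ell} && \text{for } z\ge a.
\end{aligned}\tag{4}$$

Define $c=\hbar/(m\ell)$ and $N_{\rm c}=\int_0^a n\,dz/(n_{\rm h}\ell)$, which measures the population of the core relative to the halo. Let $g$ be the spin interaction constant (Methods), and suppose that

$$K\ge4,\qquad N_{\rm c}\le\tfrac12,\qquad \frac{gn_{\rm h}}{mc^2}\,K^3\frac{a^2}{\ell^2}\ge6 .\tag{5}$$

Then, for all $k$ and $\Omega$ with $0<\hbar\omega_{\rm r}<mc^2$, the lowest spin frequency obeys

$$1\le\frac{\omega}{\omega_{\rm r}}\le1+\eta,\qquad \eta=N_{\rm c}+\frac{gn_{\rm h}}{6mc^2}.\tag{6}$$

The error can be made arbitrarily small. One first chooses small $n_{\rm h}$ and $Ka/\ell$, with the core density at most $2Kn_{\rm h}$, and then increases $K$ at fixed $Ka$ until Eq. (5) holds.

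The core suppresses amplitude fluctuations at $z=0$ but holds almost no atoms, so the wave travels in the nearly ideal halo. Its penetration into the halo grows with frequency in just the way that cancels the curvature.

Notably, $c$ is set by the halo length and does not depend on the interactions. Equation (6) thus also holds for density waves, with $m^*=0$ and the same $c$, whenever Eq. (5) holds for their interaction constant. One trap can satisfy both conditions for any stable mixture. In a single layer, a common light cone requires tuned scattering lengths [5, 9]. For the parameters of Ref. [1], density waves travel at only 0.2 to 0.4 times the spin speed.

The core–halo trap is demanding, since Eq. (5) requires a core interaction energy of order $mc^2/\eta^2$ or more. However, most of the gain in the spin dispersion is available with two tunnel-coupled layers, a geometry already realized for planar gases [10]. We take identical wells with tunnelling energy $J$, biased so that the second holds a fraction $p$ of the atoms, and choose

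$$p(1-p)=0.018,\qquad \mu_{\rm s}'=1.1\,mc^2,\qquad \frac{J}{\sqrt{p(1-p)}}=0.53\,mc^2 .\tag{7}$$

Here $\mu_{\rm s}'$ refers to the summed density of the two layers. We prove in the Methods that

$$|\omega/\omega_{\rm r}-1|<0.4\%\qquad\text{for all $k$ and $\Omega$ with }0<\hbar\omega_{\rm r}\le mc^2 .\tag{8}$$

At the same $c$, this costs 10% more atoms than a single layer. For the 57.3 G parameters of Ref. [1], Eq. (7) corresponds to $mc^2\simeq2\pi\hbar\times680$ Hz, $J\simeq2\pi\hbar\times48$ Hz, and a bias of about $2\pi\hbar\times390$ Hz. Table I compares the designs.

**Table I. Largest dispersion error for $\hbar\omega_{\rm r}\le mc^2$.** The single-layer values are for $\Omega\to0$. The others hold for every $\Omega$.

| Transverse profile | Largest error |
|---|---|
| Single layer [1, 2] | 11.8% |
| Single layer, with $c$ refitted | 6.25% |
| Bilayer, Eq. (7) | below 0.4% |
| Core and halo, Eq. (4) | arbitrarily small |

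At the inverse healing length, the bilayer error is 7.5% instead of 22.5%. Equation (3) shows that no trap can keep the error below 3.5% over that wider range.

High accuracy need not require very strong interactions if the additional layers are non-interacting. For every $M$, we construct a chain of $M$ layers in which only the first interacts, with spin interaction energy $\mu_1=(M+1)(2M+1)mc^2/6$. For $0<\hbar\omega_{\rm r}<mc^2$, it satisfies

$$0\le\frac{\omega}{\omega_{\rm r}}-1\le\frac12\left(\frac{\hbar\omega_{\rm r}}{2mc^2-\hbar\omega_{\rm r}}\right)^{2M-1}.\tag{9}$$

The case $M=1$ is the existing simulator. To cover frequencies up to $\omega_{\max}$, one can set $mc^2=2\hbar\omega_{\max}$. The error then falls exponentially with $\sqrt{\mu_1/(\hbar\omega_{\max})}$, whereas in one layer it falls only as $(\hbar\omega_{\max}/\mu_1)^2$.

We now turn to large excursions of the relative phase $\phi$, which we treat by an expansion in $m^*/m$ (Methods). At leading order, all of these traps give the sine-Gordon equation, with the same domain-wall width as before. In a single layer with $Z_0\ne0$, we find a correction that is already of first order in $m^*/m$. It splits the energies of oppositely wound walls moving at the same speed $\beta c$:

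$$\frac{\delta\mathcal E}{\mathcal E}=\mp\frac{\pi}{2}\,Z_0\,\frac{m^*}{m}\,(\beta\gamma)^3,\qquad\gamma=(1-\beta^2)^{-1/2}.\tag{10}$$

For the domain-wall parameters of Ref. [1], the prefactor is 0.24. In the core–halo trap with $\eta\to0$, this splitting vanishes. More generally, if no density waves are excited initially,

$$\phi(t,\mathbf r)=\Phi\!\left(t+\frac{\hbar Z_0\,\phi}{mc^2},\,\mathbf r\right)+O\!\left[(m^*/m)^2\right],\tag{11}$$

where $\Phi$ solves the sine-Gordon equation. Relabeling the time thus reduces the nonlinear error from first to second order.

Our results are theoretical and have not been tested experimentally or numerically. Equations (3), (6), (8) and (9) are proved within Bogoliubov theory. Equations (10) and (11) are perturbative results, for times of order $\hbar/(m^*c^2)$, without a bound on the remainder.

The layered designs assume one transverse orbital per layer, as does Eq. (1), so a real double well may need retuning. The bilayer also has transverse excitations above $0.53\,mc^2$, and its relativistic branch couples less strongly to the column-averaged phase near the top of the band. This calls for an amplitude calibration (Methods) but does not affect the frequencies.

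To conclude, the Bogoliubov curvature that limits present simulators can be removed by a static trap, up to the sharp limit $\hbar\omega=mc^2$. Since frequency errors accumulate as phase errors, the bilayer should especially benefit studies of resonant processes such as preheating. It could be tested with the parametric spectroscopy of Ref. [1]. Whether the second-order nonlinear corrections can also be removed remains open.

## Methods

**Mode equations.** For the spinor $\psi=(\psi_\uparrow,\psi_\downarrow)$, the mean-field energy density is [1]

$$\psi^\dagger\Big[-\frac{\hbar^2\nabla^2}{2m}+V(z)-\frac\hbar2(\Omega\sigma_x+\delta\sigma_z)\Big]\psi+\frac{g_{\rm d}}2n^2+\frac\kappa2(n_\uparrow-n_\downarrow-Z_0n)^2 .$$

We assume a stable mixture, with $g_{\rm d},\kappa>0$ and $|Z_0|<1$, and set the detuning to $\delta=Z_0\Omega'$. The unit spinor $e$ with components $e_{\uparrow,\downarrow}=\sqrt{(1\pm Z_0)/2}$ minimizes both the coupling term and the $\kappa$ term. The remaining energy is convex in $n$. Any smooth positive profile is therefore the ground state, $\psi=\sqrt n\,e$, of the trap

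$$V(z)=\frac{\hbar^2}{2m}\frac{\partial_z^2\sqrt n}{\sqrt n}-g_{\rm d}n+\text{const}.$$

Define the transverse operator

$$L=\frac{\hbar^2}{2m}\left(-\partial_z^2+\frac{\partial_z^2\sqrt n}{\sqrt n}\right).$$

It satisfies $L\sqrt n=0$ and $\langle\sqrt n\,u,L\sqrt n\,u\rangle=(\hbar^2/2m)\int n\,(\partial_zu)^2dz$.

Write $\psi=(\sqrt n+\chi_{\rm d})e+\chi_{\rm s}e_\perp$, with $e_\perp=(e_\downarrow,-e_\uparrow)$. To first order, $\delta n=2\sqrt n\,{\rm Re}\,\chi_{\rm d}$ and $n_\uparrow-n_\downarrow-Z_0n=2\sqrt{\alpha n}\,{\rm Re}\,\chi_{\rm s}$. The quadratic energy thus separates into two terms of the form

$$\langle\chi,(L+\epsilon)\chi\rangle+2g\int n\,({\rm Re}\,\chi)^2dz .$$

Here $(g,\epsilon)=(\alpha\kappa,\epsilon_k+\hbar\Omega')$ for spin waves and $(g_{\rm d},\epsilon_k)$ for density waves. Setting $\chi=h\cos\omega t-if\sin\omega t$ gives

$$Af=\hbar\omega h,\qquad Bh=\hbar\omega f,\qquad A=L+\epsilon,\quad B=A+W,\quad W=2gn(z).\tag{12}$$

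For a stack of layers, $L$ is a tridiagonal hopping matrix and $W$ is diagonal.

For $\epsilon>0$, Eq. (12) says that $1/(\hbar\omega)$ is a singular value of $A^{-1/2}B^{-1/2}$. The norm of this operator is the supremum of $\langle f,h\rangle/\sqrt{\langle f,Af\rangle\langle h,Bh\rangle}$. Optimizing the relative scale of $f$ and $h$ gives Thouless's principle [11] for the lowest frequency:

$$\hbar\omega(\epsilon)=\inf_{\langle f,h\rangle>0}\frac{\langle f,Af\rangle+\langle h,Bh\rangle}{2\langle f,h\rangle}.\tag{13}$$

**Limit on the relativistic band.** The derivative of the quotient in Eq. (13) with respect to $\epsilon$ is $(\|f\|^2+\|h\|^2)/(2\langle f,h\rangle)\ge1$. Hence, for $\epsilon_2>\epsilon_1$,

$$\hbar\omega(\epsilon_2)-\hbar\omega(\epsilon_1)\ge\epsilon_2-\epsilon_1 .$$

Higher discrete branches are stationary values of the same quotient and obey the same inequality.

For any relativistic dispersion with speed $c$, the points $\hbar\omega_{\rm r}=mc^2$ and $Xmc^2$ differ in $\epsilon_k$ by $(X^2-1)mc^2/2$. Therefore $(1+\eta)X-(1-\eta)\ge(X^2-1)/2$, which is Eq. (3).

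**Core–halo trap.** We use units $\hbar=2m=\ell=1$, so that $c=mc^2=2$, and measure $n$ in units of $n_{\rm h}$. Then $W=wn$, with $w=4gn_{\rm h}/(mc^2)$. Set $\epsilon=q^2$, so that $\omega_{\rm r}=2q$ and the band is $0<q<1$.

With $f=\sqrt n\,u$ and $h=\sqrt n\,v$, Eq. (13) becomes

$$\omega=2q+\inf\frac{Q}{2\int nuv},\qquad Q=\int\big[n(u'^2+v'^2)+q^2n(u^2+v^2)+wn^2v^2-4qnuv\big],$$

where primes now denote $\partial_z$. We complete squares in the manner of Bogomolny [12]. For any continuous, piecewise smooth $F(z)$, the integrand of $Q$ plus $2q(Fuv)'$ equals

$$n\Big(u'+\frac{qFv}{n}\Big)^2+n\Big(v'+\frac{qFu}{n}\Big)^2+q^2\Big(n-\frac{F^2}{n}\Big)(u^2+v^2)+wn^2v^2+2q(F'-2n)uv .\tag{14}$$

For the lower bound, it suffices to take compactly supported $u$ and $v$, so that the added derivative integrates to zero. Let $N(z)=\int_z^\infty n$. We choose $F$ odd, and define it on two intervals.

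For $z\ge a/2$, set $F=-2N(z)$. Then $F'=2n$. Integrating $n'\le-2n$ gives $|F|\le n$, so Eq. (14) is non-negative.

For $0\le z\le a/2$, set $F=-(2N(a/2)/I)\int_0^zn$, where $I=\int_0^{a/2}n\ge Ka/2$. Since $2N(0)=1+2N_{\rm c}\le2$, we have

$$|F|\le2,\qquad |F'-2n|=\frac{2N(0)\,n}{I}\le\frac{4n}{Ka},\qquad n-\frac{F^2}{n}\ge\frac{3K}4 .$$

The last three terms of Eq. (14) have a non-negative sum if $(F'-2n)^2\le wn^2(n-F^2/n)$. This holds when $wK^3a^2\ge64/3$, and Eq. (5) gives $wK^3a^2\ge24$. Thus $Q\ge0$ and $\omega\ge2q$.

For the upper bound, take $u=1$ and $v=0$ in the core. In the halo, take

$$u=\cosh q(|z|-a),\qquad v=\sinh q(|z|-a).$$

For $z\ge a$ we have $F=-n$, and every term of Eq. (14) vanishes except $wn^2v^2$. The boundary terms also vanish, because $v(a)=0$ and $q<1$. Each half-line therefore contributes

$$Q=q^2N_{\rm c}+\frac{wq^2}{8(4-q^2)},\qquad\int nuv=\frac{q}{4(1-q^2)} .$$

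It follows that $\omega\le2q\,[1+(1-q^2)(N_{\rm c}+w/24)]$, which completes the proof of Eq. (6).

Far from the core, $L\to-\partial_z^2+1$ and $W\to0$, so the transverse continuum starts at $\omega=1+q^2$. Our upper bound lies below this edge for $q<1-4\eta$, where the branch is therefore a bound mode.

**Bilayer.** Here we use units $\hbar=2mc^2=1$, so that $\omega_{\rm r}^2=\epsilon$ and the band is $0<\epsilon\le1/4$. Define $r=p(1-p)$, $E=J/\sqrt r$, and $S=\mu_{\rm s}'/(mc^2)$. Then

$$L=E\begin{pmatrix}p&-\sqrt r\\-\sqrt r&1-p\end{pmatrix},\qquad W=S\begin{pmatrix}1-p&0\\0&p\end{pmatrix}.$$

The null vector of $L$ is $f_0=(\sqrt{1-p},\sqrt p)$. The required bias is $(1-2p)(E+\mu_{\rm d})$, where $\mu_{\rm d}$ is the density chemical potential of the summed density. We also define

$$d=\det(L+W)=S^2r+ES(1-2r),\qquad t={\rm tr}[L(L+W)]=E(E+2Sr).$$

The squared frequencies are the eigenvalues of $AB$, for which

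$${\rm tr}\,AB=2\epsilon^2+(2E+S)\epsilon+t,\qquad\det AB=\epsilon(\epsilon+E)\,[\epsilon^2+(E+S)\epsilon+d].$$

Writing $\omega^2=\epsilon+y$ gives $y^2-Gy+\epsilon P=0$, where

$$\begin{aligned}
G&=2\epsilon^2+(2E+S-2)\epsilon+t,\\
P&=\epsilon^3+(2E+S-2)\epsilon^2+[1-2E-S+d+E(E+S)]\epsilon+Ed-t .
\end{aligned}$$

The lower branch is

$$\frac y\epsilon=\frac{2P}{G+\sqrt{G^2-4\epsilon P}} .\tag{15}$$

Equation (7) corresponds to $(E,S,r)=(0.265,\,1.1,\,0.018)$, chosen to make $P$ close to a Chebyshev polynomial on the band. Exactly,

$$G=2\epsilon^2-0.37\epsilon+0.080719,\qquad P=\epsilon^3-0.37\epsilon^2+0.034511\epsilon-0.00048071 .$$

Everywhere, $G>0.0636$. The endpoint values and the two turning points of $P$ are, after rounding:

| $\epsilon$ | 0 | 0.0624 | 0.1842 | 0.24 | 0.25 |
|---|---|---|---|---|---|
| $10^4P$ | −4.807 | 4.751 | −4.279 | 3.139 | 6.470 |

On $[0,0.24]$ we therefore have $|P|<4.81\times10^{-4}$. On $[0.24,0.25]$ we have $|P|<6.48\times10^{-4}$ and $G>0.107$.

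Throughout the band, it follows that $|P|/G<0.0076$ and $4\epsilon|P|/G^2<0.12$. Equation (15) then gives $|y|/\epsilon<0.0079$, which proves Eq. (8). At $\epsilon=1/2$, it gives $\omega/\omega_{\rm r}=1.075$.

For comparison, one layer has $\omega/\omega_{\rm r}=\sqrt{S+\epsilon}$. The best choice, $\sqrt S=15/16$, leaves an error of $1/16$ at both ends of the band.

The column-averaged phase has the response $\langle f_0,(A-\omega^2B^{-1})^{-1}f_0\rangle$. In terms of the two branch frequencies $\omega_1<\omega_2$, the weight of its lower pole is

$$\frac{(E+\epsilon)\det B-\omega_1^2\langle f_0,Bf_0\rangle}{\omega_2^2-\omega_1^2}.$$

An ideal relativistic field has weight 1. The bilayer has 0.99, 0.89 and 0.31 at $\hbar\omega_{\rm r}/(mc^2)=0$, $1/2$ and $1$, while the single-layer weight rises from 1 to 1.25.

**Chains of layers.** We return to the units with $mc^2=2$. The construction replaces the halo by a rational approximation of its square-root response, an idea taken from absorbing boundary conditions and optimal finite-difference grids [13, 14].

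With $U_M$ the Chebyshev polynomials of the second kind, define

$$R(s)=M\,[r_M(1+2/s)-1],\qquad r_M=U_M/U_{M-1}.$$

Since $r_1=2x$ and $r_M=2x-1/r_{M-1}$, each $r_M(x)$ maps the upper half-plane to itself. Together with $r_M(1)=(M+1)/M$, this gives

$$R(s)=1+\sum_{j=0}^{M-1}\frac{\rho_j}{s+\lambda_j},\qquad\rho_j>0 .$$

Here $\lambda_0=0$ and $\rho_0=4M$. The other poles are at $\lambda_j=1/\sin^2[\pi j/(2M)]>1$. The total weight is

$$W_0=\sum_j\rho_j=2M\,r_M'(1)=\tfrac23(M+1)(2M+1).$$

Any positive probability measure on $M$ distinct points is the spectral measure, at the first site, of a symmetric tridiagonal matrix with negative off-diagonal elements [15]. Let $L$ be this matrix for the weights $\rho_j/W_0$. Its lowest eigenvalue is zero, with a positive eigenvector, so it describes a chain in its ground state. We take $W=W_0|1\rangle\langle1|$, for which $\mu_1=W_0/2$.

Eliminating $f$ from Eq. (12) gives the secular equation

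$$\Psi(\omega)\equiv\frac{R(\epsilon+\omega)+R(\epsilon-\omega)}2=1+\sum_j\frac{\rho_j(\lambda_j+\epsilon)}{(\lambda_j+\epsilon)^2-\omega^2}=0 .$$

The lowest root lies between the first two poles. On this interval, which contains $2q$, every term of the sum increases with $\omega$.

For $x=(b+1/b)/2$, we have $r_M=1/b+\zeta(b)$, where

$$\zeta(b)=\big(b^{-1}+b^{-3}+\dots+b^{-(2M-1)}\big)^{-1}$$

is odd and increasing for $b>0$. At $s=q^2\pm2q$, we can take $b_\pm=q/(q\pm2)$, and then $1/b_++1/b_-=2$. With $b=|b_-|=q/(2-q)>b_+$, we obtain

$$\Psi(2q)=\frac M2\,[\zeta(b_+)-\zeta(b)],\qquad -\frac M2\,b^{2M-1}\le\Psi(2q)\le0 .$$

Hence $\omega\ge2q$. Keeping only the increase of the $j=0$ term between $2q$ and $\omega$ gives

$$\frac{\epsilon}{\omega^2-\epsilon^2}\ge\frac1{4-\epsilon}-\frac{b^{2M-1}}8\ge\frac{1-b^{2M-1}/2}{4-\epsilon}.$$

Therefore $\omega/(2q)\le(1-b^{2M-1}/2)^{-1/2}\le1+b^{2M-1}/2$, which is Eq. (9).

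**Nonlinear dynamics.** We keep these units, write $\nu=\hbar\Omega'$, and count each derivative in time or in the plane as order $\sqrt\nu=m^*/m$. The component phases are defined by $\psi_\sigma\propto e^{-i\phi_\sigma}$, with $\phi_\uparrow=\theta+e_\downarrow^2\phi$ and $\phi_\downarrow=\theta-e_\uparrow^2\phi$. If no density waves are present initially, $\theta$ is generated at first order and acts back on $\phi$ only at second order.

In any fixed trap, $\phi$ is independent of $z$ at leading order. With $\delta Z=\alpha v$, the spin Lagrangian density is proportional to

$$\int n\big[v\dot\phi-\tfrac12v'^2-\tfrac12Wv^2-\tfrac12|\nabla\phi|^2-\nu(1-\cos\phi)\big]dz .$$

Eliminating $v$ leaves the sine-Gordon model, with wall width $1/\sqrt\nu$. Its inertia is $\langle f_0,(L+W)^{-1}f_0\rangle$, where $f_0$ is the normalized $\sqrt n$, and its speed is the long-wavelength speed of the lowest branch. For $c=2$,

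$$\mathcal L_2=\tfrac12(\partial\phi)^2-\nu(1-\cos\phi),\qquad(\partial\phi)^2=\tfrac14\dot\phi^2-|\nabla\phi|^2 .$$

In a single layer, the gradient term carries the factor $1-2Z_0\delta Z/\alpha$, and $\delta Z=\alpha\dot\phi/4$. The corresponding correction to the potential is a total time derivative. The third-order term is therefore

$$\mathcal L_3^{\rm layer}=\tfrac14Z_0\,\dot\phi\,|\nabla\phi|^2 .$$

For the core–halo trap, we take $\eta\to0$ with Eq. (5) holding for both interaction constants. The halo becomes non-interacting and the core loses its inertia. The core stiffness, of order $wK^2a\ge12/N_{\rm c}$, diverges, which fixes the boundary values $\psi_\sigma=e_\sigma e^{-i\phi_\sigma}$.

In the halo, $\partial_z^2\psi=(1+D)\psi$, where $D=-i\partial_t-\nabla^2+\nu(1-ee^\dagger)$. Inserting the decaying solution into the action leaves the boundary Lagrangian $-\psi^\dagger\sqrt{1+D}\,\psi$. Through third order, and up to total derivatives,

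$$\begin{aligned}
\psi^\dagger D\psi&=\textstyle\sum_\sigma e_\sigma^2|\nabla\phi_\sigma|^2+\tfrac12\alpha\nu(1-\cos\phi),\\
\psi^\dagger D^2\psi&=\textstyle\sum_\sigma e_\sigma^2\big(\dot\phi_\sigma^2-2\dot\phi_\sigma|\nabla\phi_\sigma|^2\big)-\tfrac12\alpha\nu(\dot\phi_\uparrow+\dot\phi_\downarrow)(1-\cos\phi),\\
\psi^\dagger D^3\psi&=-\textstyle\sum_\sigma e_\sigma^2\dot\phi_\sigma^3 .
\end{aligned}$$

These enter with coefficients $-1/2$, $1/8$ and $-1/16$. The terms involving only $\phi$ sum to $(\alpha/4)(\mathcal L_2+\mathcal L_3^{\rm halo})$, with

$$\mathcal L_3^{\rm halo}=-\tfrac14Z_0\,\dot\phi\,(\partial\phi)^2 .$$

With $\Box=\partial_t^2/4-\nabla^2$, the equation of motion is

$$\Box\phi+\nu\sin\phi=\tfrac12Z_0\big[\partial_t(\partial\phi)^2+\dot\phi\,\Box\phi\big].$$

Now substitute $\phi=\Phi+Z_0\Phi\dot\Phi/2$, and use

$$\Box(\Phi\dot\Phi)=\dot\Phi\,\Box\Phi+\Phi\,\Box\dot\Phi+\partial_t(\partial\Phi)^2 .$$

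The right-hand side of the equation of motion cancels, leaving $(1+Z_0\Phi\partial_t/2)(\Box\Phi+\nu\sin\Phi)=O(\nu^2)$. Restoring units gives Eq. (11). This substitution is suggested by the fact that, for uniform phase gradients and $\nu=0$, each halo component is a Chaplygin gas, whose hidden Poincaré symmetry mixes time and phase [16].

Finally, a wall moving along $x$ has $\partial_x\phi=\pm2\gamma\sqrt\nu\,{\rm sech}[\gamma\sqrt\nu\,(x-2\beta t)]$ and energy $\mathcal E=8\gamma\sqrt\nu$ per unit length. Using $\int(\partial_x\phi)^3dx=\pm4\pi\gamma^2\nu$, we find

$$\int\mathcal L_3^{\rm layer}dx=\mp2\pi Z_0\nu\beta\gamma^2,\qquad\int\mathcal L_3^{\rm halo}dx=\mp2\pi Z_0\nu\beta .$$

The first-order energy shift is $\delta\mathcal E=(\beta\partial_\beta-1)\int\mathcal L_3\,dx$. This gives Eq. (10) for the single layer and zero for the core–halo trap.
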